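\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
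\newcommand{\calY}{\mathcal{Y}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Harmonic weak Maass forms beyond eigenforms]{Central derivatives and
harmonic weak Maass forms beyond Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight $1/2$ harmonic weak Maass form with algebraic principal
part. When its shadow is a Hecke eigenform, Bruinier and Ono proved that the
coefficient $c^+(\Delta)$ is algebraic exactly when the central derivative of
a twisted $L$-function vanishes. We treat shadows which are combinations of any
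number $s$ of newforms. Outside a set of at most $s(s-1)$ discriminants,
$c^+(\Delta)$ is algebraic exactly when all $s$ derivatives vanish, and the
transcendental coefficients are linearly independent over $\Qb$. With finitely
many further exceptions, the principal part may be arbitrary, and the
independence persists modulo logarithms of algebraic numbers. These statements
exclude nonlinear relations among periods. We deduce them from a rank
inequality for non-split semi-abelian varieties.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By the theorems of Waldspurger \cite{Wa} and of Kohnen and Zagier \cite{KZ,K},
one cusp form of weight $3/2$ records the central values of a whole family of
quadratic twists of a weight $2$ newform. Bruinier and Ono \cite{BO} found that
the twists with odd functional equation are recorded too, by a harmonic weak
Maass form of weight $1/2$. There it is the transcendence of a coefficient
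which detects the nonvanishing of a central derivative. Their theorem concerns
forms attached to a single newform. Here we study all the others.

A harmonic weak Maass form $f$ of weight $1/2$ has an expansion
\[
f(\tau)=\sum_{n\gg-\infty}c^+(n)q^n+\sum_{n<0}c^-(n)\,
\Gamma(\tfrac12,4\pi|n|v)\,q^n \qquad (\tau=u+iv,\ q=e^{2\pi i\tau}),
\]
and $\sum_{n\le0}c^+(n)q^n$ is its \emph{principal part}. The operator
$\xi=\xi_{1/2}$ of \cite{BF} sends $f$ to a cusp form of weight $3/2$, its
\emph{shadow}.

In this introduction the level is a prime $p$. General levels and both signs
are treated in Section~\ref{sect:main}. Let $H_{1/2}(p)$ be the space of such
forms on $\Gamma_0(4p)$ which is recalled in Section~\ref{sect:maass}. Their
exponents are squares modulo $4p$. Their shadows are the linear combinations of
the newforms $g$ whose Shimura lifts $G\in S_2(\Gamma_0(p))$ have root number
$-1$. We say that $G$ \emph{occurs in} $f$ if $g$ appears in $\xi(f)$ with
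nonzero coefficient. We call a fundamental discriminant $\Delta>1$
\emph{admissible} if $\leg{\Delta}{p}=1$.

Suppose that $f$ has algebraic principal part and that exactly one newform $G$
occurs in it. Theorem 1.1 (2) of \cite{BO} states, for admissible $\Delta$,
that
\begin{equation}\label{eq:BO}
c^+(\Delta)\in\Qb\quad\Longleftrightarrow\quad L'(G,\chi_\Delta,1)=0.
\end{equation}
Bruinier \cite{Br} explained this by writing $c^+(\Delta)$ as a quotient
$\Pi_{G,\Delta}/\varpi_G$, where $\varpi_G$ is a period of $G$ and
$\Pi_{G,\Delta}$ is a period of an algebraic differential of the third kind.
Such forms were constructed from elliptic curves in \cite{AGOR}, and the period
formula was extended to other weights in \cite{ABS}. In all of these results
the shadow is an eigenform.

That hypothesis is restrictive. The forms $q^{D}+O(1)$ with $D<0$ satisfy it
only by accident, and at some levels no form with rational principal part
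satisfies it (see Section~\ref{sect:ex}). For a general form with rational
principal part, \cite[Theorem 5.5]{BO} decides whether \emph{some} coefficient
$c^+(\Delta n^2)$ is transcendental, but not whether $c^+(\Delta)$ is. The
difficulty is that, up to an algebraic number, $c^+(\Delta)$ is now a sum
$\sum_G x_G\Pi_{G,\Delta}/\varpi_G$ with different denominators. Its
algebraicity is a nonlinear relation among periods, whereas the analytic
subgroup theorem of W\"ustholz \cite{Wu} concerns linear ones. We prove the
following.

\begin{theorem}\label{intro1}
Let $G_1,\dots,G_s\in S_2(\Gamma_0(p))$ be distinct newforms with root number
$-1$. There is a set $E$ of at most $s(s-1)$ discriminants such that the
following are true for every $f\in H_{1/2}(p)$ with algebraic principal part in
which no other newforms occur.
\begin{enumerate}
\item If $\Delta\notin E$ is admissible, then $c^+(\Delta)$ is algebraic if and
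only if $L'(G,\chi_\Delta,1)=0$ for every $G$ which occurs in $f$.
\item The transcendental numbers among these $c^+(\Delta)$, together with $1$,
are linearly independent over $\Qb$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $s=1$, then $E$ is empty and (1) is \eqref{eq:BO}. In that case (2) can also
be derived from \cite{Br} and \cite{Wu}. The new content is the case $s\ge2$.
Taking all newforms with root number $-1$, we obtain one finite set $E$ which
serves for every form of level $p$ with algebraic principal part.
\end{remark}

Our second theorem makes no arithmetic assumption on $f$, and it has a stronger
conclusion. Let $\LL\subset\C$ be the $\Qb$-vector space spanned by all
logarithms of nonzero algebraic numbers.

\begin{theorem}\label{intro2}
Let $f\in H_{1/2}(p)$ be any form in which exactly $s\ge1$ newforms occur. Let
$\calX\subset\C$ be a $\Qb$-vector space of finite dimension $d$ which contains
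the coefficients of its principal part.
\begin{enumerate}
\item If $\Delta$ is admissible and $L'(G,\chi_\Delta,1)=0$ for every $G$ which
occurs in $f$, then $c^+(\Delta)\in\calX$.
\item After fewer than $(s+1)(s+d)$ of the other admissible $\Delta$ are
discarded, the coefficients $c^+(\Delta)$ at those which remain are linearly
independent over $\Qb$ modulo $\calX+\LL$.
\end{enumerate}
\end{theorem}

\begin{remark}
This strengthens \eqref{eq:BO} even for the forms of \cite{BO}, where $s=d=1$.
With at most three exceptions, $L'(G,\chi_\Delta,1)\neq0$ implies that
$c^+(\Delta)$ is not of the form $\beta_0+\sum\beta_j\log\alpha_j$ with
algebraic $\alpha_j,\beta_j$. In particular $e^{c^+(\Delta)}$ and
$c^+(\Delta)/\pi$ are then transcendental.
\end{remark}

\begin{remark}
For each $G$ there are infinitely many admissible $\Delta$ with
$L'(G,\chi_\Delta,1)\ne0$ (see \cite{FH}). The density form of Goldfeld's
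conjecture for elliptic curves has been announced in \cite{OA}. Granting it,
Theorem~\ref{intro2} shows that $c^+(\Delta)$ is transcendental for $100\%$ of
the admissible $\Delta$ as soon as one newform with rational coefficients
occurs in $f$. Our proofs do not use these results.
\end{remark}

We expect that the exceptional set is an artifact of the method.

\begin{conjecture}
Theorem~\ref{intro1} holds with $E=\emptyset$.
\end{conjecture}

We are unable to prove this when $s\ge2$, and our argument bounds the number of
exceptions without locating them. For $s=2$, an exception amounts to the
vanishing of a $2\times2$ determinant of periods. The conjecture is thus an
analogue of the four exponentials problem, while our theorems are analogues of
the six exponentials theorem.

We now describe the proof. From $n$ independent relations among the
coefficients attached to $G_1,\dots,G_s$, we build an extension of the
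associated abelian varieties by a torus of rank $n$, with coefficients in a
number field. A certain complex combination of $s$ of its periods has algebraic
coordinates. We show that this is impossible for large $n$, by means of a lower
bound for the rank of a period matrix (Theorem~\ref{thm:rank}).

For products of tori and abelian varieties, bounds of this kind are contained
in Waldschmidt's theorem \cite[Theorem 4.1]{Wd}. In that theorem, however, a
copy of $\mathbb{G}_m$ which does not split off is given weight $2$, like an
elliptic curve. Our tori never split off, and with weight $2$ the inequality
puts no bound on $n$ when $s\ge2$. We need weight $1$, that is, the first Betti
number. We obtain it by running Waldschmidt's method on all division points of
a given order at once. Division points on a period are a classical device (see,
for example, \cite{MW}). Our passage to algebraic coefficients follows the idea
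of Roy's proof of the strong six exponentials theorem \cite{Ro}.

Section~\ref{sect:prel} collects the facts that we quote. The rank inequality
is proved in Section~\ref{sect:rank}. In Section~\ref{sect:third} we put
Bruinier's period formula in the form that we need. The main results are proved
in Section~\ref{sect:main}, and Section~\ref{sect:ex} contains examples.

\section{Preliminaries}\label{sect:prel}

Throughout, $\Qb$ and all number fields are subfields of $\C$.

\subsection{Harmonic weak Maass forms and Heegner divisors}\label{sect:maass}

Let $N\ge1$ and $\eps=\pm1$. Let $\rho$ be the Weil representation attached to
the form $\eps x^2/4N$ on $\Z/2N\Z$, and let $H_{1/2,\rho}$ be the space of
vector valued harmonic weak Maass forms of \cite[Section 2.2]{BO}. A
fundamental discriminant $\Delta\ne1$ is \emph{admissible} if it has sign
$\eps$, is prime to $N$, and is a square modulo $4N$. For each of them we fix
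$r_\Delta$ with $r_\Delta^2\equiv\Delta\pmod{4N}$, and we write
\[
c_f(\Delta):=c^+\big(\tfrac{|\Delta|}{4N},\tfrac{r_\Delta}{2N}\big)
\]
for the corresponding coefficient of the holomorphic part of $f$. For $N=p$ and
$\eps=1$, the space $H_{1/2}(p)$ is the image of $H_{1/2,\rho}$ under
$f\mapsto\sum_hf_h(4p\tau)$ (compare \cite[\S5]{EZ}), and
$c^+(\Delta)=2c_f(\Delta)$. In this case the space of shadows is spanned by
newforms \cite{SZ}.

Let $G=\sum a_G(n)q^n$ be a normalized newform of weight $2$ on $\Gamma_0(N)$
with root number $-\eps$, and let $F_G\subset\R$ be its field of coefficients.
Let $g$ be a corresponding newform of weight $3/2$ with coefficients in $F_G$.
By \cite[Lemma 7.3]{BO} there is an $f_G\in H_{1/2,\rho}$ with principal part
over $F_G$ and $\xi(f_G)=\|g\|^{-2}g$. After averaging it with
$\overline{f_G(-\bar\tau)}$, we may assume that its coefficients are real. Put
$c_G(\Delta):=c_{f_G}(\Delta)$.

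Let $J$ be the Jacobian of $X_0(N)$. For admissible $\Delta$, let
$Z_\Delta\in\Div^0(X_0(N))\otimes F_G$ be the twisted Heegner divisor
$Z_{\Delta,r_\Delta}(f_G)$ of \cite[Section 5]{BO}. It is supported on CM
points. Let $y_\Delta\in J(\Qb)\otimes F_G$ be its class. We use the following
facts, which are Lemma 5.1 and Theorems 5.4, 7.5, 7.6 and 7.8 of \cite{BO}. For
coefficients in $F_G$ see also \cite[Section 3]{Br}. The second fact rests on
the Gross--Zagier formula \cite{GZ}.

\begin{enumerate}
\item[(H1)] The class $y_\Delta$ is $G$-isotypical, and $\Gal(\Qb/\Q)$, acting
on $J(\Qb)$, multiplies it by the character $\chi_\Delta$.
\item[(H2)] We have $y_\Delta=0$ if and only if $L'(G,\chi_\Delta,1)=0$. In
that case $c_G(\Delta)\in F_G$.
\item[(H3)] Let $\eta_\Delta$ be the unique differential with simple poles,
residue divisor $Z_\Delta$, and purely imaginary periods. Then
$\eta_\Delta/\sqrt\Delta$ has real Fourier coefficients, and
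\[
\eta_\Delta=-\eps\sqrt\Delta\,\big(c_G(\Delta)q+O(q^2)\big)\frac{dq}{q}.
\]
\end{enumerate}

\begin{lemma}\label{lem:decomp}
Suppose that $f\in H_{1/2,\rho}$ has the same shadow as
$\sum_{i=1}^sx_if_{G_i}$, where the $G_i$ are distinct newforms and
$x_i\in\C$. Let $\calX\subset\C$ be a $\Qb$-subspace containing the
coefficients of the principal part of $f$. Then $x_i\in\calX$, and for
admissible $\Delta$ we have
\[
c_f(\Delta)\equiv\sum_{i\,:\,L'(G_i,\chi_\Delta,1)\ne0}x_i\,c_{G_i}(\Delta)
\pmod{\calX}.
\]
\end{lemma}

\begin{proof}
The number $x_i$ is the Petersson product of $g_i$ and $\xi(f)$. By
\cite[Proposition 3.5]{BF}, it is a finite sum of coefficients of $g_i$ times
coefficients of the principal part of $f$. So $x_i\in\calX$, and
$f-\sum x_if_{G_i}$ is weakly holomorphic with principal part over $\calX$. The
weakly holomorphic forms have a basis with rational coefficients \cite{McG}.
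Applying a $\Q$-linear projection $\C\to\calX$ to the coefficients, we see that
$f-\sum x_if_{G_i}$ is the sum of a form with coefficients in $\calX$ and a
cusp form. Cusp forms of weight $1/2$ have coefficient zero at admissible
$\Delta$, by \cite[Lemma 6.4]{BO} and the remark preceding it. Now use (H2).
\end{proof}

\subsection{Semi-abelian varieties with coefficients}\label{sect:groups}

Let $\calG$ be a semi-abelian variety over $\Qb$, and write $\Lie\calG$ for its
complex Lie algebra. By a \emph{subgroup} we mean a connected algebraic
subgroup. Torsion points are dense in subgroups, so all of them are defined
over $\Qb$. We view invariant differentials as linear forms on $\Lie\calG$. A
\emph{space of logarithms} is a finite dimensional $\Q$-subspace
$\Lambda\subset\Lie\calG$ such that $\ker(\exp)\subset\Lambda$ and
$\exp(\Lambda)\subset\calG(\Qb)$. The smallest one is
$H_1(\calG):=H_1(\calG(\C),\Q)$.

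Let $K$ be a number field. A \emph{$K$-group} is such a $\calG$, taken up to
isogeny, with a ring homomorphism $K\to\End(\calG)\otimes\Q$. We let
$\Omega(\calG)$ be the space of invariant differentials $\omega$ over $\Qb$
with $\alpha^*\omega=\alpha\omega$ for all $\alpha\in K$. If $\Lambda$ is
$K$-stable, each of them defines a $\C$-linear form on $\Lambda\otimes_K\C$.
The functors $H_1$ and $\Omega$ are exact.

Write the $K$-group $\calG$ as an extension of an abelian variety $\calA$ by a
torus $\calT$. Let $B$ be the dual of $\calA$, and put
$\calY=\Hom(\calT,\mathbb{G}_m)\otimes\Q$. The extension is classified by a
$K$-linear map $\cl:\calY\to B(\Qb)\otimes\Q$. We call $(B,\calY)$, with this
map, the \emph{dual pair} of $\calG$. By Cartier duality \cite[\S10.2]{De}, the
quotients of $\calG$ by $K$-stable subgroups correspond to the $K$-stable pairs
$(B_0,\calY_0)$, where $B_0\subset B$ is an abelian subvariety,
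$\calY_0\subset\calY$, and $\cl(\calY_0)\subset B_0(\Qb)\otimes\Q$. We identify
duals over $\Q$ and over $K$ by the trace. Then $\dim_KH_1(\calT)=\dim_K\calY$,
and restriction to $\calT$ gives an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Omega(\calA)\longrightarrow\Omega(\calG)
\xrightarrow{\ \res\ }\calY\otimes_K\Qb\longrightarrow0 .
\end{equation}
The two Hodge components of $H_1(\calA)\otimes_K\C$ have dimensions
\[
h(\calA):=\dim\Omega(\calA),\qquad h'(\calA):=\dim_KH_1(\calA)-h(\calA).
\]
Both numbers are additive in exact sequences. They are equal if $K\subset\R$,
since complex conjugation then interchanges the two components.

\section{The rank of a period matrix}\label{sect:rank}

Let $\calG$ be a semi-abelian variety over $\Qb$ of dimension $m\ge1$. Let
$\Lambda$ be a space of logarithms, and let $V\ne0$ be a $\Qb$-vector space of
invariant differentials defined over $\Qb$. For a subgroup $\calN$, put
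\[
\delta(\calN):=\dim\{\omega\in V:\ \omega|_\calN=0\},\qquad
b(\calN):=\dim_\Q\Lambda/(\Lambda\cap\Lie\calN).
\]
Write $\delta=\dim V$ and $b=\dim_\Q\Lambda$. Note that $b(\calN)\ge1$ if
$\calN\neq\calG$, since $\calG/\calN$ has nonzero periods.

\begin{theorem}\label{thm:rank}
Assume that $\delta(\calN)/\delta\le b(\calN)/b$ for all subgroups $\calN$. If
$\Lambda'\subset\Lambda$ is a $\Q$-subspace of dimension $r$, then the complex
matrix $(\omega(\lambda))_{\omega\in V,\,\lambda\in\Lambda'}$ has rank at least
$\delta r/b$.
\end{theorem}

We quote two results. First, $\calG$ is an open subset of a projective variety
$\overline\calG\subset\mathbb{P}^M$ to which the translation action extends.
The embedding can be chosen so that on $\calG(\Qb)$ the logarithmic Weil height
is
\begin{equation}\label{eq:height}
\hat h_2+\hat h_1+O(1),
\end{equation}
where $\hat h_2$ is a nonnegative quadratic form, and $\hat h_1$ is subadditive
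with $\hat h_1(nQ)=|n|\hat h_1(Q)$ (see \cite{Se2}, \cite{Be}). Here $\hat h_2$
comes from the abelian quotient, and $\hat h_1$ is a sum over places of
absolute values of homomorphisms to $\R$. We fix such an embedding. The second
result is a case of \cite[Th\'eor\`eme 2.1]{Ph}.

\begin{theorem}[Philippon]\label{thm:zero}
There is a constant $C$, depending only on $\calG\subset\mathbb{P}^M$, with the
following property. Let $W\subset\Lie\calG$ be a subspace, let
$\Sigma\subset\calG(\C)$ be a finite set containing $0$, and let $T\ge1$ be an
integer. Suppose that a homogeneous polynomial of degree $D$ is not identically
zero on $\calG$, but vanishes to order greater than $mT$ along $W$ at every sum
of $m$ elements of $\Sigma$. Then there is a subgroup $\calN\ne\calG$ with
\[
T^{\dim W/(W\cap\Lie\calN)}\cdot\#\big((\Sigma+\calN)/\calN\big)
\le C\,D^{\dim\calG/\calN}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
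Let $W\subset\Lie\calG$ be the common kernel of the elements of $V$, and let
$\calV=W+\C\Lambda'$. The codimension $c$ of $\calV$ is $\delta$ minus the rank
in question. Suppose that the theorem fails. Then $c>\delta(b-r)/b$, and so we
can fix $\alpha$ with
\begin{equation}\label{eq:alpha}
\frac{b-r}{c}<\alpha<\frac b\delta .
\end{equation}
Let $R$ be a large integer, and put $D=\lceil R^\alpha\rceil$ and
$U=D(\log D)^2$. Implied constants will not depend on $R$.

Choose a lattice $\Lambda_0$ of full rank in $\Lambda$ which contains
$\ker(\exp)$, and a basis $\lambda_1,\dots,\lambda_b$ of $\Lambda_0$ whose
first $r$ members span $\Lambda'$. Let $k$ be a number field over which
$\calG$, its embedding, $W$, and the points $\exp\lambda_i$ are defined. For
$A\ge1$, put
\[
\Lambda(A)=\Big\{\frac1R\sum_{i=1}^b a_i\lambda_i:\ a_i\in\Z,\ |a_i|\le AR\Big\},
\qquad\Sigma(A)=\exp\Lambda(A).
\]
By \eqref{eq:height}, the points of $\Sigma(m)$ have height $O(1)$. If
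$Q\in\Sigma(m)$, then $RQ\in\calG(k)$, so the conjugates of $Q$ over $k$ differ
from $Q$ by $R$-torsion points. Hence they all lie in $\Sigma(A)$ for a
constant $A$, which we now fix.

Every element of $\Lambda(A)$ has the form $z+v$, where $z$ runs through a
bounded set $\mathcal Z$ of $O(R^{b-r})$ points, and $v$ lies in a fixed
bounded subset of $\calV$. Choose a basis of $\calV$ which begins with a
$k$-rational basis of $W$. After multiplying it by an integer, we may assume
that these $v$ satisfy $|v|\le1/2$ in the maximum norm. We write
$\partial^\kappa$ for the monomials in the invariant derivations given by the
basis of $W$. Finally, let $\Theta=(\Theta_0,\dots,\Theta_M)$ be entire
functions on $\Lie\calG$, without common zeros, which represent $\exp$ in
homogeneous coordinates.

\smallskip
\emph{Step 1: An auxiliary function.}
Choose $\gg D^m$ monomials of degree $D$ which are linearly independent on
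$\calG$. Let $P$ be a combination of them with integer coefficients of absolute
value at most $e^D$, and put $F=P\circ\Theta$. On any fixed compact set we have
$|F|\le e^{O(D)}$. For $z\in\mathcal Z$, write
$F(z+v)=\sum_\mu F_\mu(z)v^\mu$ with $v\in\calV$. Cauchy's inequality on the
polydisc of radius $e$ gives
\begin{equation}\label{eq:tail}
|F_\mu(z)|\le e^{O(D)-|\mu|}.
\end{equation}
The numbers $F_\mu(z)$ with $z\in\mathcal Z$ and $|\mu|\le2U$ are
$O(R^{b-r}U^{m-c})$ linear forms in the coefficients of $P$. The range of each
is covered by $e^{O(U)}$ sets of diameter $e^{-2U}$. The logarithm of the
number of $P$ with coefficients in $[0,e^D]$ is $\gg D^{m+1}$, and by
\eqref{eq:alpha} we have
\[
R^{b-r}U^{m-c+1}=o(D^{m+1}).
\]
So the box principle gives a difference $P\ne0$ of two of them for which all of
these linear forms have absolute value at most $e^{-2U}$. Together with
\eqref{eq:tail}, this yields $|F(z+v)|\le e^{-U}$ for $z\in\mathcal Z$ and
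$|v|\le1$. By Cauchy's inequality again,
\begin{equation}\label{eq:small}
\log|\partial^\kappa F(\lambda)|\le-U+O(D\log D)
\qquad(\lambda\in\Lambda(A),\ |\kappa|\le mD).
\end{equation}

\emph{Step 2: The polynomial $P$ vanishes to order greater than $mD$ along $W$
on $\Sigma(m)$.}
Suppose that this fails at $Q\in\Sigma(m)$. Choose a coordinate $X_j$ which
does not vanish at $Q$, and choose $\kappa$ with $|\kappa|\le mD$ minimal such
that
\[
\beta:=\partial^\kappa(P/X_j^D)(Q)\ne0 .
\]
The invariant derivations extend to $\overline\calG$, so they act on the affine
coordinates $X_i/X_j$ by fixed polynomials over $k$. Therefore
$\partial^\kappa(P/X_j^D)$ is a polynomial over $k$ in these coordinates, of
degree $O(D)$ and logarithmic height $O(D\log D)$. Since $Q$ has bounded
height, $\beta\in k(Q)$ has height $O(D\log D)$. Let $\mathbf E$ denote the
average over the $k$-embeddings $\sigma:k(Q)\to\C$. These make up the fraction
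$1/[k:\Q]$ of all embeddings, and $\beta^{-1}$ has the same height as $\beta$.
Hence
\begin{equation}\label{eq:liouville}
\mathbf E\log|\sigma\beta|\ge-O(D\log D).
\end{equation}

For each $\sigma$, write $\sigma Q=\exp\lambda_\sigma$ with
$\lambda_\sigma\in\Lambda(A)$. The derivatives of $P/X_j^D$ along $W$ of order
less than $|\kappa|$ vanish at $\sigma Q$. So Leibniz's rule gives
\[
\sigma\beta=\Theta_j(\lambda_\sigma)^{-D}\,\partial^\kappa F(\lambda_\sigma).
\]
The function $\max_i|\Theta_i|$ is bounded away from zero on compact sets, and
so
\[
-\log|\Theta_j(\lambda_\sigma)|\le\log\max_i|(X_i/X_j)(\sigma Q)|+O(1).
\]
The average of the right hand side is $O(1)$, because $Q$ has bounded height.
Now \eqref{eq:small} gives $\mathbf E\log|\sigma\beta|\le-U+O(D\log D)$. This
contradicts \eqref{eq:liouville} for large $R$.

\smallskip
\emph{Step 3: The zero estimate.}
Apply Theorem~\ref{thm:zero} with $\Sigma=\Sigma(1)$ and $T=D$, and let
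$\calN\neq\calG$ be the resulting subgroup. The image $\overline\Lambda_0$ of
$\Lambda_0$ in $\Lie(\calG/\calN)$ is free of rank $b(\calN)$. It contains the
periods of $\calG/\calN$, because $\calN$ is connected. As $\Lambda(1)$ meets
every class of $R^{-1}\overline\Lambda_0/\overline\Lambda_0$, the image of
$\Sigma$ in $\calG/\calN$ has at least $R^{b(\calN)}$ elements. Moreover,
\[
\dim\calG/\calN-\dim W/(W\cap\Lie\calN)=\operatorname{codim}(W+\Lie\calN)
=\delta(\calN).
\]
By the hypothesis of the theorem, we obtain
\[
R^{b(\calN)}\ll D^{\delta(\calN)}\ll R^{(\alpha\delta/b)\,b(\calN)}.
\]
Since $\alpha\delta/b<1$ and $b(\calN)\ge1$, this is false for large $R$.
\end{proof}

We shall use the following consequence. It is essential that the bound does not
involve the degree of $K$.

\begin{proposition}\label{prop:vector}
Let $\calG$ be a $K$-group, and let $\Lambda$ be a $K$-stable space of
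logarithms. Let $\Lambda'\subset\Lambda$ be a $K$-subspace of dimension at most
$t$, and let $0\neq w\in\Lambda'\otimes_K\C$. Assume that
$w\notin(\Lambda\cap\Lie\calN)\otimes_K\C$ for every $K$-stable subgroup
$\calN\ne\calG$. Then $V:=\{\omega\in\Omega(\calG):\omega(w)=0\}$ satisfies
\[
t\cdot\dim V\le(t-1)\cdot\dim_K\Lambda .
\]
\end{proposition}

\begin{proof}
We may assume that $V\ne0$. Let $\mu$ be the maximum of
$\delta(\calN)/b(\calN)$ over all subgroups $\calN\ne\calG$, whether $K$-stable
or not. The function $\phi(\calN)=\mu b(\calN)-\delta(\calN)$ is nonnegative on
all subgroups. The dimension formula for sums of subspaces gives
\[
\phi\big((\calN\cap\calN')^0\big)+\phi(\calN+\calN')\le\phi(\calN)+\phi(\calN').
\]
Hence there is a smallest subgroup $\calN$ with $\phi(\calN)=0$, and
$\calN\neq\calG$. The group $K^\times$ permutes the subgroups and preserves $V$
and $\Lambda$. It therefore preserves $\phi$, and so $\calN$ is $K$-stable.

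Theorem~\ref{thm:rank} applies to $\calG/\calN$, with the image of $\Lambda$
and the elements of $V$ which vanish on $\calN$. Let $\Lambda''$ be the image
of $\Lambda'$, and put $t''=\dim_K\Lambda''\le t$. The theorem shows that the
pairing of these differentials with $\Lambda''$ has rank at least
$\mu\,t''[K:\Q]$. On the other hand, the pairing factors through
$\Lambda''\otimes_K\C$, and it kills the image of $w$, which is nonzero. So
$t''\ge1$, and the rank is at most $t''-1$. It follows that
\[
\frac{\dim V}{\dim_K\Lambda}\le\mu\,[K:\Q]\le1-\frac1{t''}\le1-\frac1t .
\qedhere
\]
\end{proof}

\section{Differentials of the third kind}\label{sect:third}

Let $G$ be a newform as in Section~\ref{sect:maass}, and put
$\omega_G=G\,dq/q$. For a number field $K\supset F_G$, let
$B_G\subset J\otimes\calO_K$ be the largest abelian subvariety on which
$T_\ell\otimes1=1\otimes a_G(\ell)$ for all primes $\ell\nmid N$. It is defined
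over $\Q$, and so is the action of $K$ on it. By (H1) we have
$y_\Delta\in B_G(\Qb)\otimes\Q$. Put $\iota=\eps\sqrt\eps$.

Part (2) of the next proposition is a form of Bruinier's formula
\cite[Theorem 1.1]{Br}. We give the proof because we need the group on which
the differentials live.

\begin{proposition}\label{prop:period}
Let $\calD$ be a finite set of admissible $\Delta$ with
$L'(G,\chi_\Delta,1)\ne0$. There is a $K$-group $\calG_G$ with dual pair
$(B_G,\bigoplus_{\Delta\in\calD}KZ_\Delta)$, where $\cl(Z_\Delta)=y_\Delta$,
for which the following are true.
\begin{enumerate}
\item The map $\cl$ is injective. The abelian quotient $\calA_G$ has
$\Omega(\calA_G)=\Qb\,\omega_G$ and $h(\calA_G)=h'(\calA_G)=1$.
\item There are $\gamma\in H_1(\calG_G)$ and $\psi_\Delta\in\Omega(\calG_G)$
such that $\omega_G(\gamma)\ne0$ and
\[
\res\psi_\Delta=Z_\Delta/\sqrt{|\Delta|},\qquad
\psi_\Delta(\gamma)=\iota\,c_G(\Delta)\,\omega_G(\gamma)\qquad(\Delta\in\calD).
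\]
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $K=F_G\subset\R$, and then to extend the coefficients. By
(H1) and (H2), the $y_\Delta$ are nonzero eigenvectors for distinct Galois
characters. So they are linearly independent over $K$, as are the $Z_\Delta$.

Let $S\subset X_0(N)(\Qb)$ be a finite set of CM points which is stable under
complex conjugation and contains the supports of the $Z_\Delta$. Put
$X^\circ=X_0(N)\setminus S$, and let $\calJ$ be the generalized Jacobian with
modulus $S$ (see \cite[Chapter V]{Se1}, \cite[\S10.3]{De}). Then
$H_1(\calJ)=H_1(X^\circ,\Q)$, and the invariant differentials on $\calJ$ are
the differentials on $X_0(N)$ with at most simple poles in $S$. The dual pair
of $\calJ$ consists of $J$ and the degree zero divisors on $S$, with the class
map, and $\res$ is the residue divisor. We let $\calG_G$ be the quotient of
$\calJ\otimes\calO_K$ which corresponds to $(B_G,\bigoplus KZ_\Delta)$. The
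$T_\ell$ are self-dual, so $\calA_G$ is the $G$-isotypical quotient of
$J\otimes\calO_K$. Now (1) follows from multiplicity one.

By \eqref{eq:res} and the $q$-expansion principle, there is a
$\zeta_\Delta\in\Omega(\calG_G)$ with residue divisor $Z_\Delta$ whose first
Fourier coefficient is zero. The subspace $\Hom_K(H_1(\calG_G),\C)$ of
$H^1(X^\circ,\C)$ is stable under complex conjugation of values, since
$K\subset\R$. It therefore contains the real class
$\zeta_\Delta+\overline{\zeta_\Delta}$. The residues of $\zeta_\Delta$ are
real, so this class vanishes on small loops around $S$. Hence it comes from
$\calA_G$, and it equals $x\omega_G+\overline{x\omega_G}$ for some $x\in\C$.
Thus $\zeta_\Delta-x\omega_G$ has purely imaginary periods, and it must be
$\eta_\Delta$. Comparing first coefficients in (H3), we find that
\begin{equation}\label{eq:zeta}
\zeta_\Delta=\eta_\Delta+\iota\sqrt{|\Delta|}\,c_G(\Delta)\,\omega_G .
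\end{equation}

The periods of $\omega_G$ do not lie on one real line. So there is a
$\gamma_0\in H_1(X^\circ,\Z)$ with
$\omega_G(\gamma_0)+\eps\,\overline{\omega_G(\gamma_0)}\ne0$. Put
$\gamma=\gamma_0+\eps\gamma_0^*$, where $\gamma_0^*$ is the image of $\gamma_0$
under $z\mapsto-\bar z$. If a differential $\omega$ has real Fourier
coefficients, then
$\omega(\gamma)=\omega(\gamma_0)+\eps\,\overline{\omega(\gamma_0)}$. This gives
$\omega_G(\gamma)\neq0$. It also gives $\eta_\Delta(\gamma)=0$, since the
periods of $\eta_\Delta/\sqrt\Delta$ are purely imaginary when $\eps=1$ and
real when $\eps=-1$. By \eqref{eq:zeta}, we may take
$\psi_\Delta=\zeta_\Delta/\sqrt{|\Delta|}$.
\end{proof}

\section{Linear relations among the coefficients}\label{sect:main}

Let $G_1,\dots,G_s$ be distinct normalized newforms of weight $2$ on
$\Gamma_0(N_1),\dots,\Gamma_0(N_s)$, all with root number $-\eps$. We replace
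the subscript $G_i$ by $i$. Let $\calS$ be the set of pairs $(i,\Delta)$ such
that $\Delta$ is admissible for level $N_i$, is prime to $N_1\cdots N_s$, and
satisfies $L'(G_i,\chi_\Delta,1)\ne0$. Let $\Qb^{(\calS)}$ be the space of
finitely supported families $a=(a_{i,\Delta})$ of algebraic numbers indexed by
$\calS$.

\begin{theorem}\label{thm:main}
With this notation, the following are true.
\begin{enumerate}
\item The $a\in\Qb^{(\calS)}$ with $\sum a_{i,\Delta}\,c_i(\Delta)\in\Qb$ form
a space of dimension at most $s(s-1)$.
\item Let $\calX\subset\C$ be a $\Qb$-subspace of finite dimension $d$, and let
$x_1,\dots,x_s\in\calX$ be nonzero. The $a\in\Qb^{(\calS)}$ with
$\sum a_{i,\Delta}\,x_i\,c_i(\Delta)\in\calX+\LL$ form a space of dimension
less than $(s+1)(s+d)$.
\end{enumerate}
\end{theorem}

The $G_i$ may have complex multiplication, or be twists of one another. The
next lemma shows that the resulting isogenies do not interfere.

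\begin{lemma}\label{lem:galois}
Let $K$ contain all the $F_i$, and put $B=\prod B_i$. Let $L/\Q$ be a finite
Galois extension which is unramified at the primes dividing $N_1\cdots N_s$.
Suppose that $B_0\subset B$ is a $K$-stable abelian subvariety over $\Qb$, and
that $B_0(\Qb)\otimes\Q$ contains an element $y\ne0$ fixed by $\Gal(\Qb/L)$.
Then $B_0$ contains one of the $B_i$.
\end{lemma}

\begin{proof}
Let $L'$ be the field of definition of $\End(B_{\Qb})$. This ring embeds in the
endomorphism ring of every Tate module, so $L'$ is unramified at the primes of
good reduction. Hence $L\cap L'$ is everywhere unramified, and $L\cap L'=\Q$.
As the image of an endomorphism, $B_0$ is defined over $L'$. Thus each of its
conjugates over $\Q$ is obtained from an automorphism fixing $L$, and so
contains $y$ after tensoring with $\Q$. The identity component $B'$ of the
intersection of these conjugates is therefore nonzero. It is $K$-stable and
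defined over $\Q$.

Fix a finite place $\mathfrak l$ of $K$. The $\mathfrak l$-adic Tate modules
$V_{\mathfrak l}(B_i)$ are the two-dimensional Galois representations attached
to the $G_i$. They are irreducible \cite{Ri}, and they are pairwise
non-isomorphic by strong multiplicity one. So the nonzero subrepresentation
$V_{\mathfrak l}(B')$ of their sum contains some $V_{\mathfrak l}(B_i)$. Then
$(B'\cap B_i)^0$ has the same dimension as $B_i$, and $B_i\subset B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove both parts together. In case (1) we put $\calX=\Qb$, $d=1$, and
$x_i=1$. It is enough to bound the dimension $n$ of the space of those $a$
which are supported on a given finite subset of $\calS$. Let
$a^{(1)},\dots,a^{(n)}$ be a basis. In case (1) we choose it to be real, which
is possible because the $c_i(\Delta)$ are real. Write
\begin{equation}\label{eq:rel}
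\iota\sum_{i,\Delta}a^{(j)}_{i,\Delta}\,x_i\,c_i(\Delta)\equiv
\sum_l\beta_{jl}\log\alpha_l\pmod\calX\qquad(1\le j\le n),
\end{equation}
with algebraic $\alpha_l$ and $\beta_{jl}$. In case (1) the sum on the right is
empty. Let $K$ be the field generated by the $F_i$, the $\beta_{jl}$, and the
numbers $a^{(j)}_{i,\Delta}/\sqrt{|\Delta|}$. In case (1) we have $K\subset\R$.

\smallskip
\emph{Step 1: The group and the vector.}
Proposition~\ref{prop:period}, applied to the discriminants in our finite set,
provides $K$-groups $\calG_i$ with periods $\gamma_i$ and differentials
$\psi_{i,\Delta}$. The elements
\[
Y_j:=\sum_{i,\Delta}\frac{a^{(j)}_{i,\Delta}}{\sqrt{|\Delta|}}\,Z_{i,\Delta}
\]
form a basis of an $n$-dimensional $K$-space $\calY$ of characters. Let $\calG$
be the quotient of $\prod\calG_i$ with dual pair $(\prod B_i,\calY)$. Its
abelian quotient $\calA=\prod\calA_i$ has $h(\calA)=h'(\calA)=s$. Let $\calT$
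be its torus. The differential
$\psi_j:=\sum a^{(j)}_{i,\Delta}\psi_{i,\Delta}$ has residue $Y_j$, so it comes
from $\calG$. By \eqref{eq:res}, the $\omega_i$ and the $\psi_j$ form a basis
of $\Omega(\calG)$.

The basis dual to the $Y_j$ gives an isogeny between $\calT$ and
$(\mathbb{G}_m\otimes\calO_K)^n$. Under it we have
$\Lie\calT=(\C\otimes_\Q K)^n$, and $\psi_j$ restricts to the multiplication
map $\C\otimes_\Q K\to\C$ on the $j$-th factor. The vector
\[
\lambda:=\Big(\sum_l\log\alpha_l\otimes\beta_{jl}\Big)_{j}\in\Lie\calT
\]
is a logarithm of an algebraic point, and $\psi_j(\lambda)$ is the right hand
side of \eqref{eq:rel}. Thus $\Lambda:=H_1(\calG)+K\lambda$ is a $K$-stable
space of logarithms. Define
\[
w:=\sum_{i=1}^s\gamma_i\otimes\frac{x_i}{\omega_i(\gamma_i)}-\lambda\otimes1
\ \in\ \Lambda\otimes_K\C .
\]
We have $\omega_i(w)=x_i$. By Proposition~\ref{prop:period} and
\eqref{eq:rel}, we also have $\psi_j(w)\in\calX$. Hence
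\begin{equation}\label{eq:values}
\omega(w)\in\calX\qquad\text{for all }\omega\in\Omega(\calG).
\end{equation}
The $K$-stable subgroups $\calN$ with $w\in(\Lambda\cap\Lie\calN)\otimes_K\C$
are closed under taking identity components of intersections. Let $\calG_w$ be
the smallest of them, and put $\Lambda_w=\Lambda\cap\Lie\calG_w$.

\smallskip
\emph{Step 2: The subgroup $\calG_w$ contains $\calT$.}
Let $(B_0,\calY_0)$ be the dual pair of $\calG/\calG_w$. We must show that
$\calY_0=0$. The map $\cl$ is injective on $\calY$. By (H1), its image is fixed
by $\Gal(\Qb/L)$, where $L$ is generated by the finitely many $\sqrt\Delta$
under consideration. If $\calY_0\ne0$, then Lemma~\ref{lem:galois} shows that
$B_0$ contains some $B_i$. This means that $\calG\to\calA_i$ is trivial on
$\calG_w$. But then $x_i=\omega_i(w)=0$, a contradiction.

\smallskip
\emph{Step 3: Counting dimensions.}
Put $h=h(\calG_w/\calT)$ and $h'=h'(\calG_w/\calT)$. Since
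$\calG_w/\calT\subset\calA$, we have $h,h'\le s$. Since $\omega_1(w)\ne0$, we
have $h\ge1$. The space $\Omega(\calG_w)$ has dimension $n+h$, and it is a
quotient of $\Omega(\calG)$. By \eqref{eq:values}, its subspace $V$ of forms
which vanish at $w$ satisfies
\[
\dim V\ge n+h-d .
\]
We apply Proposition~\ref{prop:vector} to $\calG_w$, $\Lambda_w$, and
$\Lambda'=\Lambda_w\cap(K\lambda+\sum K\gamma_i)$.

In case (2) we may take $t=s+1$, and $\dim_K\Lambda_w\le n+h+h'+1$. We obtain
$(s+1)(n+h-d)\le s(n+h+h'+1)$, and therefore
\[
n\le sh'+s-h+(s+1)d\le(s+1)(s+d)-1 .
\]
In case (1) we have $\lambda=0$, so we may take $t=s$. Moreover $h=h'$, because
$K$ is real. We obtain $s(n+h-1)\le(s-1)(n+2h)$, that is,
\[
n\le(s-2)h+s .
\]
If $s\ge2$, this is at most $s(s-1)$ since $h\le s$. If $s=1$, it is zero since
$h=1$.
\end{proof}

We can now give the general form of the results in the introduction. We say
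that a newform $G_i$ occurs in $f$ if $x_i\ne0$ in Lemma~\ref{lem:decomp}.

\begin{theorem}\label{thm:general}
Let $N\ge1$ and $\eps=\pm1$. Theorems~\ref{intro1} and \ref{intro2} hold for
newforms of level $N$ and root number $-\eps$, for the forms
$f\in H_{1/2,\rho}$ whose shadows are combinations of the corresponding
newforms of weight $3/2$, and for their coefficients $c_f(\Delta)$.
\end{theorem}

For $N=p$ and $\eps=1$ every $f$ is of this kind, and we obtain
Theorems~\ref{intro1} and \ref{intro2} as stated.

\begin{proof}
Lemma~\ref{lem:decomp} gives Theorem~\ref{intro2} (1). With $\calX=\Qb$, it
also gives the ``if'' part of Theorem~\ref{intro1} (1).

Let $\calR$ be the space of relations in Theorem~\ref{thm:main} (1). Choose
$\calS_0\subset\calS$ with $\#\calS_0=\dim\calR$ such that no nonzero element
of $\calR$ vanishes on $\calS_0$. Let $E$ be the set of discriminants which
appear in $\calS_0$. Then $\#E\le s(s-1)$, and $E$ does not depend on $f$.
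Suppose that a finite sum $\sum a_\Delta c_f(\Delta)$, over admissible
$\Delta\notin E$ and with $a_\Delta\in\Qb$, is algebraic. By
Lemma~\ref{lem:decomp}, the family $(a_\Delta x_i)_{(i,\Delta)\in\calS}$ lies
in $\calR$. It vanishes on $\calS_0$, so it is zero. Hence $a_\Delta=0$
whenever some $G_i$ occurring in $f$ has $L'(G_i,\chi_\Delta,1)\ne0$. This
proves the rest of Theorem~\ref{intro1}.

For Theorem~\ref{intro2} (2), apply Theorem~\ref{thm:main} (2) to the newforms
which occur in $f$ and the numbers $x_i$ of Lemma~\ref{lem:decomp}, and choose
$\calS_0$ in the same way. If $\sum a_\Delta c_f(\Delta)\in\calX+\LL$, then the
family $(a_\Delta)_{(i,\Delta)\in\calS}$ is a relation, and we conclude as
before.
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Forms with a single pole}

Let $p$ be prime, and let $D<0$ be a fundamental discriminant with
$\leg Dp=1$. By \cite[Proposition 3.11]{BF}, there is an $f_D\in H_{1/2}(p)$
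with principal part $q^D$. (A constant term can be removed by subtracting a
multiple of $\sum_{n\in\Z}q^{n^2}$.) Write $c_D^+(n)$ for its coefficients. By
\cite[Proposition 3.5]{BF}, a newform $G$ occurs in $f_D$ exactly when the
$|D|$-th coefficient of $g$ is nonzero. By Kohnen's formula
\cite[Corollary 1]{K}, this means that $L(G,\chi_D,1)\ne0$. So
Theorem~\ref{intro1} has the following consequence.

\begin{corollary}
Let $s$ be the genus of the quotient of $X_0(p)$ by the Fricke involution.
There is a set $E$ of at most $s(s-1)$ discriminants such that, for all $D$ as
above and all admissible $\Delta\notin E$, the following are equivalent.
\begin{enumerate}
\item[(i)] The coefficient $c^+_D(\Delta)$ is algebraic.
\item[(ii)] We have $L(G,\chi_D,1)\,L'(G,\chi_\Delta,1)=0$ for every newform
$G\in S_2(\Gamma_0(p))$ with root number $-1$.
\end{enumerate}
\end{corollary}

\subsection{Level $67$}

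Here $s=2$. The two newforms $G_1$ and $G_2$ with root number $-1$ have
coefficients in $\Q(\sqrt5)$, and they are Galois conjugate. Suppose that
$f\in H_{1/2}(67)$ has rational principal part and is not weakly holomorphic.
The formula for $x_i$ in the proof of Lemma~\ref{lem:decomp} shows that $x_1$
and $x_2$ are conjugate when $g_1$ and $g_2$ are. So both newforms occur in
$f$, and \eqref{eq:BO} applies to no such form. Theorem~\ref{intro1} shows
that, apart from at most two admissible discriminants which do not depend on
$f$,
\[
c^+(\Delta)\in\Qb\quad\Longleftrightarrow\quad
L'(G_1,\chi_\Delta,1)=L'(G_2,\chi_\Delta,1)=0 .
\]

\end{document}
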